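# Convex codes are undecidable, already in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The code of a family of sets records which regions of its Venn diagram are nonempty. We prove that no algorithm decides whether a code can be realized by convex sets. This holds for open and for closed sets, in every fixed dimension $d\ge3$ and in unrestricted dimension. We also prove that some convex codes cannot be realized by polytopes in any dimension. These results answer questions of Chen–Frick–Shiu, Bukh–Jeffs and Kunin–Lienkaemper–Rosen. Finally, we determine the exact complexity: realizability is $\Sigma^0_1$-complete for polytopes, $\Sigma^0_2$-complete for open convex sets, and $\Sigma^1_1$-complete for closed convex sets.

## 1. Introduction

The *code* of $U_1,\dots,U_n\subseteq\mathbb R^d$ is
$$\operatorname{code}(U)=\{\{i:p\in U_i\}:p\in\mathbb R^d\}\subseteq 2^{[n]}.$$
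An *open* (*closed*) *realization* of a code is a family of bounded open (closed) convex sets with that code. It is *polytopal* if each set is an intersection of finitely many open (closed) half-spaces. All our codes contain $\emptyset$, so boundedness is no restriction. Realizable codes are also called *convex neural codes*.

### Previous results

- Chen, Frick and Shiu [2] proved that realizability by good covers is undecidable. They asked whether realizability by open convex sets is decidable.
- Kunin, Lienkaemper and Rosen [7] proved that the latter problem is NP-hard and $\exists\mathbb R$-hard. To my knowledge this was the best lower bound. They characterized the codes with open polytopal realizations through representable oriented matroids, and left open whether these are all the open convex codes.
- Bukh and Jeffs [1] proved that in the plane polygons suffice and realizability is decidable. For $d\ge3$ they left open whether polytopes suffice, whether the number of vertices needed has a computable bound, and whether realizability is decidable.

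### New results

Theorems 1 and 2 hold in both the open and the closed case.

**Theorem 1.** No decidable set of codes contains every code with a polytopal realization in $\mathbb R^3$ and contains only codes realizable in some dimension. In particular, realizability is undecidable for each fixed $d\ge3$ and for unrestricted $d$.

**Theorem 2.** Some code has a realization in $\mathbb R^3$ but has no polytopal realization, and not even a semialgebraic one, in any dimension.

**Theorem 3.** For each fixed $d\ge3$, and for unrestricted $d$:

1. polytopal realizability (open or closed) is $\Sigma^0_1$-complete;
2. open realizability is $\Sigma^0_2$-complete;
3. closed realizability is $\Sigma^1_1$-complete.

Completeness refers to *disjunctive* reductions, a special kind of Turing reduction. From an instance we compute a finite list of codes, and the answer is yes exactly when some code on the list is realizable.

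By [1], dimension three is the sharp threshold. By Theorem 3(1) and Tarski's decision procedure, the number of vertices needed in polytopal realizations in $\mathbb R^3$ has no computable bound. By (2) and (3), closed realizability remains undecidable even with an oracle for open realizability.

### Method and credits

The key idea comes from Dobbins, Holmsen and Hubard [3, Remark 1.1, Theorem 3.4, Lemma 4.2]. They write arbitrary combinatorial data into a family of functions, and then add one large common term. This turns the functions into support functions of convex bodies without changing their differences.

We do this at infinitely many scales at once. An entire infinite computation is then stored in the differences of finitely many convex functions (Lemma 11). The rest of the work is to show that a finite code can check every step. As in the universality theorem of [3], we force flexible convex sets to carry a rigid linear configuration.

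Several other ingredients have precedents. Monniaux [10] placed the run of a counter machine along a parabola to study polyhedral program invariants. Simulating machines by piecewise affine maps is standard; see [6]. Lemma 5 is a Tietze–Nakajima type argument, Lemma 6 is a relative of the sunflower lemmas of [5, 8], and Lemma 7 is a von Staudt construction. Section 5 uses a version of the local obstructions of [4].

**Conventions.** Write $\rhd$ for $>$ in the open case and for $\ge$ in the closed case. A set is *admissible* if it is convex and, respectively, open or closed. It is *polyhedral* if it is a finite intersection of sets $\{f\rhd0\}$ with $f$ affine. A *semilinear* set is a finite Boolean combination of rational half-spaces. *Piecewise linear* means with finitely many pieces.

## 2. Codes can enforce coordinates

A *geometric system* has unknown admissible sets $K_1,\dots,K_m\subseteq\mathbb R^3$ and finitely many constraints $(Z,\mathcal A)$. Here $Z\subset\mathbb R^3$ is bounded and semilinear, and $\mathcal A\subseteq2^{[m]}$. The constraint says that
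$$\{i:\xi\in K_i\}\in\mathcal A\quad\text{for all }\xi\in Z.$$
Thus we may impose any Boolean relation among the $K_i$ on any bounded semilinear set.

**Proposition 4.** From a geometric system one can compute a finite list of codes with the following properties.

(a) If the system has a solution, some listed code has a realization in $\mathbb R^3$. The realization is polytopal if the solution is polyhedral.

(b) If some listed code has a realization in some $\mathbb R^d$, the system has a solution. The solution is polyhedral if the realization is polytopal, and semialgebraic if the realization is semialgebraic.

### 2.1 Three lemmas

**Lemma 5.** Let $P,Q\subseteq\mathbb R^d$ be open and convex, with $p\in P$, $q\in Q$ and $r\in P\cap Q$. If $[p,q]$ misses $P\cap Q$, then $\operatorname{conv}\{p,q,r\}$ meets $\overline{P\setminus Q}\cap\overline{Q\setminus P}$.

*Proof.* Put $p_t=(1-t)r+tp\in P$ and $q_t=(1-t)r+tq\in Q$. The set of $t\in[0,1]$ for which $[p_t,q_t]$ meets $P\cap Q$ is relatively open, contains $0$ and omits $1$. Let $t$ be the least number outside it. Then $p_t\ne q_t$.

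By compactness, $[p_t,q_t]$ contains a point $a\in\overline{P\cap Q}$. Hence $[p_t,a)\subseteq P$ and $(a,q_t]\subseteq Q$. If $a=p_t$, points of $(a,q_t]$ near $a$ would lie in $P\cap Q$. So $a\ne p_t$, and likewise $a\ne q_t$. The two half-open segments are therefore nonempty, and they lie in $P\setminus Q$ and $Q\setminus P$ respectively. ∎

**Lemma 6.** Let $N\subset\mathbb R^d$ be nonempty, compact and convex, and let $u_0,\dots,u_3$ lie on a segment that misses $N$. Suppose that any two of the four sets $\operatorname{conv}(N\cup\{u_j\})$ intersect exactly in $N$. Then $\dim N\le d-2$.

*Proof.* The $u_j$ are distinct, since none lies in $N$. The line $\ell$ through them misses $N$. Otherwise one of $u_0,u_1$ would lie between the other and a point of $N$, and so would lie in $N$.

Suppose $\dim N\ge d-1$. Let $\Sigma$ be the plane through $\ell$ and a relative interior point of $N$. Then $N\cap\Sigma$ has more than one point. Choose $a\in N\cap\Sigma$ nearest to $\ell$, and another point $b\in N\cap\Sigma$.

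Two of the $u_j$, say $u$ and $u'$, lie strictly on the same side of the line $ab$ in $\Sigma$. Name them so that $\angle bau\le\angle bau'$. Points of $(a,u]$ near $a$ lie in the triangle $abu'$, and hence in $N$. They are nearer to $\ell$ than $a$, a contradiction. ∎

Let $V$ be the space of rational affine functions on $\mathbb R^3$, with basis
$$e_0=(1-x-y-z)/2,\qquad e_1=x,\qquad e_2=y,\qquad e_3=z.$$
Call $f,f'\in V$ *transverse* if their linear parts are independent. Equivalently, they span a line of the projective space $\mathbb P(V)$ that misses the point $[1]$. Call such lines *proper*.

**Lemma 7.** Start with the seven points $[e_0]$, $[e_i]$, $[e_0+e_i]$, where $i=1,2,3$. Every point of $\mathbb P(V)$ other than $[1]$ can be constructed by repeatedly intersecting two distinct proper lines, each spanned by earlier points.

*Proof.* Identify $v\in\mathbb Q^3$ with $[e_0+\sum v_ie_i]$, so that $[1]=(\frac12,\frac12,\frac12)$. Lines at infinity are proper. So are lines through lattice points in a direction $e_i$ or $e_i-e_j$, because one coordinate is a constant integer on them.

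The line through $[e_i],[e_j]$ meets the line through $[e_0+e_i],[e_0+e_j]$ in $[e_i-e_j]$. So we can draw lines in all these directions through constructed lattice points. Given $v$ and $v+e_i$, such lines construct successively
$$v+e_j,\qquad v+e_i+e_j,\qquad v-e_i+e_j,\qquad v-e_i\qquad(j\ne i).$$
Thus the property "$v,v+e_1,v+e_2,v+e_3$ are constructible" passes from $v$ to $v\pm e_i$. It holds at $0$, so all of $\mathbb Z^3$ is constructible.

Now let $u\ne[1]$ be any point. The line through $u$ and a lattice point $v\ne u$ is rational, so it contains a second lattice point. It is proper unless $v$ lies on the line through $u$ and $[1]$. Two distinct such lines construct $u$. ∎

### 2.2 The list of codes

We choose finite sets $F_0\subseteq F_1\subseteq F$ of nonconstant functions in $V$, closing each under negation.

Choose $F_0$ so that membership in each $Z$ is determined by the signs of the functions in $F_0$. Extend each $f\in F_0$ to rational affine coordinates $(f,f_1,f_2)$. Choose an integer $R\ge1$ such that all these coordinates have absolute value less than $R$ on every $Z$.

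Choose rational axis-parallel open cubes $W_0,\dots,W_3$ such that every tetrahedron with one vertex in each contains all the boxes $\{|f|,|f_1|,|f_2|\le R+1\}$ in its interior.

Let $F_1$ contain:

- $F_0$ and the seven functions of Lemma 7;
- the functions $1-f$, $\eta\pm f$ and $1-(\eta\pm f)$, for $f\in F_0$ and $\eta\in\{f_1-R,\,-f_1-R\}$;
- the six functions defining each cube $W_i$;
- representatives of all points used to construct the preceding functions by Lemma 7.

To obtain $F$, add:

- for each $f\in F_1$, the functions $h,\ h-1,\ f+h,\ f+2h,\ f+3h$, for one chosen $h$ transverse to $f$;
- for each transverse pair $f,f'\in F_1$, the functions $2f-f'$, $f-2f'$ and $f-f'$.

The *pattern* of $\xi\in\mathbb R^3$ is $\tau(\xi)=\{f\in F:f(\xi)\rhd0\}$. It determines the signs of all $f\in F$ at $\xi$. List all codes on $\{*\}\sqcup F\sqcup[m]$ that contain $\emptyset$ and satisfy:

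**(L1)** Every nonempty codeword has the form $\{*\}\cup\tau(\xi)\cup\rho$, where $\xi\in\mathbb R^3$, $\rho\subseteq[m]$, and $\rho\in\mathcal A$ for each constraint $(Z,\mathcal A)$ with $\xi\in Z$.

**(L2)** Every pattern occurs in this way.

All these choices are effective, and the patterns can be enumerated by linear programming.

For (a), take an admissible cube $X$ in which all patterns occur. Put $U_*=X$, $U_f=X\cap\{f\rhd0\}$ and $U_i=X\cap K_i$. The code of this family is listed.

### 2.3 Proof of (b)

Take a realization of a listed code in $\mathbb R^d$, and put $X=U_*$. By (L1), $X$ contains all the other sets. Moreover, every Boolean relation valid for the half-spaces $\{f\rhd0\}$ is valid for the sets $U_f$ inside $X$. By (L2), every nonempty Boolean combination of the half-spaces gives a nonempty combination of the $U_f$. We use both facts freely.

In the closed case, replace $\mathbb R^d$ by $\operatorname{aff}X$, and write $H_f=U_f\cap U_{-f}$.

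**Step 1.** *There are affine functions $g_f$ on $\mathbb R^d$, for $f\in F_1$, such that*
$$g_f(p)>0\quad\text{whenever }p\in X\text{ has the pattern of a point }\xi\text{ with }f(\xi)>0.\tag{1}$$
*In the closed case, moreover, $U_f=X\cap\{g_f\ge0\}$.*

We treat $f$ and $-f$ together, and take $g_{cf}=cg_f$ for proportional members of $F_1$. In the open case, separate the disjoint nonempty open convex sets $U_f$ and $U_{-f}$.

In the closed case, let $h$ be the function chosen for $f$, and put $N=H_f\cap H_h\neq\emptyset$. Choose $p,q\in U_{h-1}$ with $p\in U_{f+jh}$ and $q\in U_{-f-jh}$ for all $j=0,\dots,3$. The segment $[p,q]$ lies in $U_{h-1}$, so it misses $N$. By connectedness it contains a point $u_j\in H_{f+jh}$ for each $j$. Any two of the convex sets $H_{f+jh}$ intersect exactly in $N$. Lemma 6 gives $\dim N\le d-2$.

The sets $U_h$ and $U_{-h}$ split $H_f\setminus N$ into two disjoint nonempty relatively closed parts. If $H_f$ had interior points, then $\operatorname{int}H_f\setminus\operatorname{aff}N$ would be a connected dense subset of $H_f\setminus N$. So $H_f$ has empty interior.

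Thus $U_f$ and $U_{-f}$ have disjoint interiors. Both interiors are nonempty, since $X\setminus U_{\mp f}$ is a nonempty relatively open subset of $X$ contained in $U_{\pm f}$. Choose a nonconstant affine $g_f$ that is nonnegative on $U_f$ and nonpositive on $U_{-f}$. These two sets cover $X$, so $X\cap\{\pm g_f>0\}\subseteq U_{\pm f}$. Taking closures gives $U_{\pm f}=X\cap\{\pm g_f\ge0\}$, and (1) follows.

**Step 2.** *Let $f,f'\in F_1$ be transverse, and let $f''\in F_1$ be a combination of them with positive coefficients. Then $g_{f''}=\alpha g_f+\beta g_{f'}$ with $\alpha,\beta>0$.*

By (1), the pair $(g_f,g_{f'})$ takes all four strict sign patterns on $X$. In particular these two functions are linearly independent.

In the closed case, the convex set $(g_f,g_{f'})(\operatorname{int}X)$ meets all four open quadrants, so it contains the origin. Hence the flat $\{g_f=g_{f'}=0\}$ meets $\operatorname{int}X$. Since $H_f\cap H_{f'}\subseteq H_{f''}$, the function $g_{f''}$ vanishes on a nonempty relatively open part of this flat, and so on all of it. It is therefore a linear combination of $g_f$ and $g_{f'}$.

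In the open case, put $h=2f-f'$, $k=f-2f'$ and $G=(g_f,g_{f'},g_{f''})$. Since $3f=2h-k$ and $3f'=h-2k$, we have
$$U_h\setminus U_k\subseteq U_f\cap U_{f'}\cap U_{f''},\qquad U_k\setminus U_h\subseteq U_{-f}\cap U_{-f'}\cap U_{-f''}.$$
Since $h+k=3(f-f')$, the set $S=U_{f'-f}$ misses $U_h\cap U_k$.

Take any $p\in U_h\cap S$, $q\in U_k\cap S$ and $r\in U_h\cap U_k$. These three open sets are nonempty. Lemma 5 gives a zero of $G$ in $\operatorname{conv}\{p,q,r\}$, so
$$\det(G(p),G(q),G(r))=0.$$
This polynomial in $p,q,r$ vanishes on a nonempty open set, and hence identically. So the components of $G$ are linearly dependent.

In both cases $g_{f''}=\alpha g_f+\beta g_{f'}$. The sign patterns $(+,+,+)$, $(+,-,+)$ and $(-,+,+)$ occur for $(f,f',f'')$. By (1) they occur for $(g_f,g_{f'},g_{f''})$, which forces $\alpha,\beta>0$.

**Step 3: a three-dimensional section.** The functions $e_0,\dots,e_3$ take every strict sign pattern except $(-,-,-,-)$. It follows that $g_{e_0},\dots,g_{e_3}$ are linearly independent. Indeed, in a nontrivial relation we may assume that some coefficient is positive, and (1) then gives a point at which the combination is positive.

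By Step 2, $g_{e_0+e_i}=\alpha_ig_{e_0}+\beta_ig_{e_i}$ with $\alpha_i,\beta_i>0$. Define an injective linear map $\Phi$ on $V\otimes\mathbb R$ by
$$\Phi(e_0)=g_{e_0},\qquad \Phi(e_i)=(\beta_i/\alpha_i)g_{e_i}.$$
We claim that $g_f$ is a positive multiple of $\Phi(f)$ for every $f\in F_1$.

This holds for the seven initial functions. Proceed along the constructions of Lemma 7. Suppose a new point $[f'']$ is the intersection of two proper lines. After sign changes, $f''$ is a positive combination of each of the two spanning pairs. By Step 2, $g_{f''}$ is a positive combination of the $\Phi$-images of each pair. As $\Phi$ is injective, $g_{f''}$ is a positive multiple of $\Phi(f'')$. This proves the claim.

Put $w=\Phi(1)$ and $\pi=(\Phi(x),\Phi(y),\Phi(z))/w$. Choose $p_i\in X$ with the pattern of a point of $W_i$. If $a<x<b$ are defining inequalities of $W_i$, then $\Phi(x-a)$ and $\Phi(b-x)$ are positive at $p_i$. Adding them gives $w(p_i)>0$. The same inequalities for all three coordinates give $\pi(p_i)\in W_i$.

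Thus $w>0$ on $\operatorname{conv}\{p_0,\dots,p_3\}\subseteq X$, and $\pi$ maps this set projectively and bijectively onto a tetrahedron $\Delta$. The interior of $\Delta$ contains all the boxes chosen in §2.2. Let $s:\Delta\to X$ be the inverse map. Since $\Phi(f)(s(\xi))=w(s(\xi))f(\xi)$,
$$\operatorname{sign}g_f(s(\xi))=\operatorname{sign}f(\xi)\qquad(f\in F_1,\ \xi\in\Delta).\tag{2}$$

For each set $U$ of the realization, put $U'=s^{-1}(U)$ in the closed case and $U'=s^{-1}(U)\cap\operatorname{int}\Delta$ in the open case. The set $U'$ is admissible. It is polyhedral or semialgebraic whenever $U$ is.

**Step 4.** *For $f\in F_0$, the sets $U'_f$ and $\{f\rhd0\}$ agree on every $Z$.*

In the closed case this follows from Step 1 and (2).

In the open case, (1) and (2) give $U'_k\subseteq\{k>0\}$ for all $k\in F_1$. If also $1-k\in F_1$, then $U_k\cup U_{1-k}=X$ gives
$$U'_k\supseteq\{k\ge1\}\cap\operatorname{int}\Delta.\tag{3}$$

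Fix $c\in[-R,R]$ and $\eta\in\{f_1-R,-f_1-R\}$. In the plane $f_2=c$, let $p,q,r$ be the points with
$$(f,\eta)=(1,0),\quad(-1,0),\quad(0,1).$$
Put $P=U'_{\eta+f}$ and $Q=U'_{\eta-f}$. By (3), $p\in P$, $q\in Q$ and $r\in P\cap Q$. The set $P\cap Q$ lies in $\{\eta>0\}$, so it misses $[p,q]$. Also $P\setminus Q\subseteq U'_f$ and $Q\setminus P\subseteq U'_{-f}$.

Lemma 5 therefore gives a point of $\overline{U'_f}$ with $f=0$, $\eta\ge0$ and $f_2=c$. Using both choices of $\eta$ and all $c$, convexity shows that $\overline{U'_f}$ contains the square $\{f=0,\ |f_1|,|f_2|\le R\}$. By (3) it also contains the parallel square at $f=R$. Hence the open convex set $U'_f$ contains $\{0<f<R,\ |f_1|,|f_2|<R\}$. This proves Step 4.

Finally, let $\xi\in Z$. By Step 4, $s(\xi)$ has the pattern of a point $\xi'$ with the same $F_0$-signs as $\xi$. Thus $\xi'\in Z$, and (L1) gives $\{i\in[m]:\xi\in U'_i\}\in\mathcal A$. So the sets $K_i=U'_i$ solve the system. ∎

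## 3. Geometric systems can enforce functional equations

A *functional system* has unknown convex functions $f_1,\dots,f_m:[0,1]\to[0,1]$. Writing $\mathbf f=(f_1,\dots,f_m)$, it imposes:

**(F1)** $(\mathbf f(x),\mathbf f(x/2))\in\Pi$ for all $x\in[0,1]$, where $\Pi\subseteq\mathbb R^{2m}$ is a nonempty finite union of closed rational polyhedral cones;

**(F2)** finitely many conditions $f_i(1)=c$, with $c\in[0,1]$ rational;

**(F3)** in the open case, finitely many conditions $f_i(1)<c$, with $c$ as in (F2); in the closed case, finitely many conditions "$f_i>0$ on $(0,1]$".

The difference between the open and closed lower bounds comes from (F3).

**Proposition 8.** From a functional system one can compute a geometric system with the following properties.

(a) A Lipschitz solution of the functional system gives a solution of the geometric system. The sets are polyhedral if the functions are piecewise linear.

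(b) A solution of the geometric system gives a solution of the functional system. The functions are piecewise linear if the sets are polyhedral, and semialgebraic if the sets are semialgebraic.

The main tool copies a planar section of one unknown set into another.

**Lemma 9.** Let $T\subset\mathbb R^3$ be a rational triangle, $o\in T$ a rational point, and $A$ a rational affine automorphism of $\mathbb R^3$. One can compute constraints on $K$, $K'$ and some new unknowns with the following property. For admissible $K\ni o$ and $K'$, the constraints can be satisfied if and only if $A(K\cap T)\subseteq K'$. If $K$ is polyhedral, the new sets can be taken polyhedral.

*Proof.* Let $v_1,v_2,v_3$ be the vertices of $T$, and put $v'_i=Av_i$. Assume first that the four points $v'_1,\dots,v'_j,v_j,\dots,v_3$ are affinely independent for $j=1,2,3$.

For $\lambda_i\ge0$ with $\lambda_1+\lambda_2+\lambda_3=1$, define
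$$\iota_j(\lambda)=\frac{2\sum_{i\le j}\lambda_iv'_i+\sum_{i>j}\lambda_iv_i}{1+\sum_{i\le j}\lambda_i}\qquad(j=0,\dots,3).$$
Each $\iota_j$ parametrizes a triangle $T_j$. We have $T_0=T$ and $\iota_3=A\iota_0$.

Put $p_j=2v'_j-v_j$. By our assumption, $p_j\notin\operatorname{aff}T_{j-1}$. Passing from $j-1$ to $j$ adds $\lambda_jp_j$ to the numerator and $\lambda_j$ to the denominator. Hence
$$\iota_j(\lambda)\in[\iota_{j-1}(\lambda),p_j).\tag{4}$$

Write $o=\iota_0(\lambda^\circ)$ and $L_0=K$. Introduce unknowns $L_1,L_2,L_3$ with the constraints
$$L_{j-1}\cap T_{j-1}\subseteq L_j,\qquad[\iota_{j-1}(\lambda^\circ),p_j)\subseteq L_j\quad(j=1,2,3),\qquad L_3\cap T_3\subseteq K'.$$

Suppose these hold. Then $p_j\in\overline{L_j}$. By (4) and admissibility, $\iota_{j-1}(\lambda)\in L_{j-1}$ implies $\iota_j(\lambda)\in L_j$. So $A(K\cap T)\subseteq K'$.

Conversely, define $L_j$ to be the set of points $p_j+t(y-p_j)$, where

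- $t\ge0$ and $y\in L_{j-1}\cap T_{j-1}$ in the closed case;
- $t>0$ and $y\in L_{j-1}\cap\operatorname{aff}T_{j-1}$ in the open case.

These cones are admissible, and they are polyhedral if $K$ is. A ray from $p_j$ meets $\operatorname{aff}T_{j-1}$ at most once. So $\iota_j(\lambda)\in L_j$ if and only if $\iota_{j-1}(\lambda)\in L_{j-1}$. Hence $L_3\cap T_3=A(K\cap T)$, and all the constraints hold when this set lies in $K'$.

In general, pass through a generic rational third triangle, so that the independence assumption holds for both moves. For the converse direction, use the set $L_3$ of the first move as the intermediate unknown. ∎

*Proof of Proposition 8.* We first reduce (F1) to elementary equations.

Each cone in $\Pi$ is the zero set of a function $\mu_a$ that is a maximum of $0$ and finitely many rational linear forms. So $\Pi$ is the zero set of
$$\min_a\mu_a=\sum_a\mu_a-\max_a\sum_{b\ne a}\mu_b.$$
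Thus $\Pi=\{\max_i\ell_i=\max_j\ell'_j\}$ for finitely many rational linear forms $\ell_i,\ell'_j$.

Add the same large multiple of the sum of the coordinates to all these forms, and divide them all by a large constant. Each form now has nonnegative coefficients with sum at most $1$. By introducing more unknown convex functions $[0,1]\to[0,1]$, we can replace (F1) by equations of the types
$$f=0,\qquad f=g,\qquad h=\max(f,g),\qquad h(x)=f(x/2),\qquad h=\alpha f+(1-\alpha)g,$$
with $\alpha\in[0,1]$ rational. The new functions are Lipschitz, or piecewise linear, when the original ones are.

*Representing functions.* Let $Q=[0,1]\times[-1,2]\times\{0\}$. For each unknown $f$, introduce a set $K_f$ with the constraints
$$Q\cap\{y>1\}\subseteq K_f\cap Q\subseteq\{y\ge0\}.$$
For admissible $K_f$, these say exactly that $K_f\cap Q=\{(x,y,0)\in Q:y\rhd f(x)\}$ for a convex function $f:[0,1]\to[0,1]$. This function is piecewise linear if $K_f$ is polyhedral, and semialgebraic if $K_f$ is semialgebraic.

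Conditions (F2) and the first three types of equation are now Boolean constraints on semilinear subsets of $Q$. In the open case, $f(1)<c$ says that $(1,c,0)\in K_f$. In the closed case, positivity on $(0,1]$ says that $K_f$ misses $(0,1]\times\{(0,0)\}$.

*Rescaling.* Cut $Q$ along a diagonal. Each of the two triangles has a vertex with $y=2$, and this vertex belongs to every $K_f$. Applying Lemma 9 in both directions, we can enforce
$$A(K_f\cap Q)=K'\cap A(Q)\tag{5}$$
for any unknown $K'$ and any rational affine automorphism $A$. With $A(x,y,z)=(x/2,y,z)$, the condition $A(K_h\cap Q)=K_f\cap A(Q)$ says that $h(x)=f(x/2)$.

*Cylinders.* Let $D=[0,1]\times[-1,2]^2$. For rational $\alpha\in[0,1]$, we force a new unknown $C^\alpha_f$ to satisfy
$$C^\alpha_f\cap D=\{(x,y,z)\in D:\alpha y+(1-\alpha)z\rhd f(x)\}.\tag{6}$$

For $\alpha=1$, use (5) to make the sections of $C^1_f\cap D$ at $z=-1,0,2$ equal to the corresponding translates of $K_f\cap Q$. For fixed $x$, the function
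$$z\mapsto\inf\{y\in[-1,2]:(x,y,z)\in C^1_f\}$$
is convex on $[-1,2]$. It equals $f(x)$ at both endpoints and at an interior point, so it is constant. Together with admissibility, this gives (6).

For $\alpha<1$, the automorphism $B(x,y,z)=(x,\alpha y+(1-\alpha)z,y)$ maps $D$ into $D$. Use (5) to impose the same three conditions on $B(C^\alpha_f)$. This again gives (6).

*Convex combinations.* The equation $h=\alpha f+(1-\alpha)g$ is equivalent to
$$C^1_f\cap C^0_g\ \subseteq\ C^\alpha_h\ \subseteq\ C^1_f\cup C^0_g\qquad\text{on }D.$$
The equation clearly implies the inclusions. For the converse, test the points $(x,f(x)+\varepsilon,g(x)+\varepsilon)$ with small $\varepsilon$ of both signs.

This proves (b). For (a), extend each Lipschitz convex function to a convex function on $\mathbb R$ by adding two linear pieces. Take $K_f=\{y\rhd f(x)\}$ and $C^\alpha_f=\{\alpha y+(1-\alpha)z\rhd f(x)\}$. Lemma 9 supplies the remaining sets. ∎

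Combining Propositions 4 and 8 gives the following.

**Corollary 10.** From a functional system one can compute a finite list of codes with the following properties.

- A Lipschitz solution gives a realization of a listed code in $\mathbb R^3$. It is polytopal if the solution is piecewise linear.
- A realization of a listed code in any dimension gives a solution. It is piecewise linear if the realization is polytopal, and semialgebraic if the realization is semialgebraic.

A realization in $\mathbb R^3$ gives one in every higher dimension, by taking the product with a cube.

**Proof of Theorem 2.** The system $f(1)=1$, $f(x/2)=f(x)/3$ has the Lipschitz convex solution $x^{\log_23}$. Hence some listed code is realizable in $\mathbb R^3$.

Every solution satisfies $f(2^{-t})=3^{-t}$ for all integers $t\ge0$. By Puiseux expansion, a semialgebraic solution would be asymptotic to $cx^q$ as $x\to0^+$, with $c\ne0$ and $q$ rational. This is impossible, since $\log_23$ is irrational. So no listed code has a semialgebraic realization. ∎

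## 4. Storing computations in convex functions

The next lemma is the infinite-scale form of the idea from [3].

**Lemma 11.** Let $u_0,u_1,\ldots\in\mathbb R^n$ have nonnegative entries, with $\|u_t\|_\infty\le4^{-t}/64$. There are Lipschitz convex functions $b,f_1,\dots,f_n:[0,1]\to[0,1]$ with $b(1)=\frac12$ such that $\varphi=(b-f_1,\dots,b-f_n)$ satisfies:

- $\varphi\ge0$, and $\varphi(2^{-t})=u_t$ for all $t$;
- for every $x\in[0,1]$, the pair $(\varphi(x),\varphi(x/2))$ is a nonnegative multiple of some pair $(u_t,u_{t+1})$.

If only finitely many $u_t$ are nonzero, the functions are piecewise linear.

*Proof.* Put
$$\beta(x)=4\big[(x-\tfrac34)_+-2(x-1)_++(x-\tfrac54)_+\big],$$
$$\gamma(x)=4\big[(x-\tfrac34)_++2(x-1)_++(x-\tfrac54)_+\big].$$
The function $\beta$ is a tent supported on $[\frac34,\frac54]$, with $\beta(1)=1$. So the functions $\beta(2^tx)$ have disjoint supports. Define
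$$\varphi(x)=\sum_{t\ge0}u_t\,\beta(2^tx).$$
On $[0,1]$ we have $\varphi(x/2)=\sum_{t\ge0}u_{t+1}\beta(2^tx)$. Both listed properties follow.

For $|\lambda|\le1$, the function $\gamma-\lambda\beta$ is nonnegative, convex and $16$-Lipschitz, and it vanishes at $0$. Moreover $\sum_t16\cdot2^t\|u_t\|_\infty\le\frac12$. Choose $c\in[0,\frac12]$ so that
$$b(x)=c+\sum_{t\ge0}\|u_t\|_\infty\,\gamma(2^tx)$$
satisfies $b(1)=\frac12$. Then $b$ and the functions $f_i=b-\varphi_i$ are convex and $\frac12$-Lipschitz, with values in $[0,1]$. ∎

### Encoding machines

A *counter machine* $M$ has states $1,\dots,S$, with initial state $1$, and counters $c_1,\dots,c_k\in\mathbb N$. Each state is either halting or carries one of three instructions, together with its successor states:

- increment a counter;
- test a counter for zero, branch on the result, and decrement it if it is positive;
- *guess*, that is, set a counter to an arbitrary natural number.

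Machines without guesses are deterministic, and they compute all partial recursive functions [9].

We represent $c_i$ by $v_i=2^{-c_i}$. For arbitrary $v\in[0,1]^k$, define *moves* $(q,v)\to(q',v')$ as follows. The state changes as in $M$, and only the addressed coordinate may change.

- An increment sets $v'_i=v_i/2$.
- The zero branch of a test requires $v_i=1$ and leaves it unchanged.
- The positive branch requires $v_i\le\frac12$ and sets $v'_i=2v_i$.
- A guess allows any $v'_i\in[0,1]$.

Every run of $M$ gives a sequence of moves. Conversely, a sequence of moves in which all $v_i$ stay positive gives a run, through $c_i=\lfloor-\log_2v_i\rfloor$. Moves other than guesses preserve positivity.

Write $[q,v]=(1,q/S,v)\in\mathbb R^{k+2}$. Let $\Pi_M$ consist of $0$ and all nonnegative multiples of the pairs $([q,v],\frac14[q',v'])$ given by moves. This is a finite union of cones over rational polytopes.

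The *basic system* of $M$ has unknowns $b,f_1,\dots,f_{k+2}$. With $\varphi=(b-f_i)_i$, its conditions are
$$b(1)=\tfrac12,\qquad\varphi(1)=\tfrac1{64}[1,(1,\dots,1)],\qquad(\varphi(x),\varphi(x/2))\in\Pi_M\quad(x\in[0,1]).$$
These conditions have the forms (F1) and (F2).

In any solution, the vectors $u_t=\varphi(2^{-t})$ satisfy $(u_t,u_{t+1})\in\Pi_M$. By induction,
$$u_t=\frac{4^{-t}}{64}\,[q_t,v^{(t)}]\tag{7}$$
for an infinite sequence of moves. Conversely, an infinite run gives a Lipschitz solution, by (7) and Lemma 11. We use three variants of this system.

### Theorem 1 and the lower bound in Theorem 3(1)

Let $M$ be deterministic, with halting states *accept* and *reject*, and start it with all counters zero. Enlarge $\Pi_M$ by the cone generated by the pairs $([\mathit{accept},v],0)$, where $v\in[0,1]^k$. In any solution, (7) now follows the run of $M$ until it halts.

- If $M$ accepts, continue (7) with zeros. Lemma 11 gives a piecewise linear solution.
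- If $M$ rejects, there is no solution, since a rejecting vector has no successor.
- If $M$ runs forever, every solution has $\varphi_1(2^{-t})=4^{-t}/64$ for all $t$. So no solution is piecewise linear.

By Corollary 10, some listed code has a polytopal realization exactly when $M$ accepts, and then it has one in $\mathbb R^3$. This proves $\Sigma^0_1$-hardness.

Suppose a decidable set as in Theorem 1 existed. Testing whether it meets the list would separate accepting machines from rejecting ones. These two sets are recursively inseparable [11], a contradiction. ∎

### The lower bound in Theorem 3(2)

Let $M$ be deterministic, with its input in counter $1$. The property "$M$ runs forever on some input" is $\Sigma^0_2$-complete, being the complement of totality [11].

In the basic system, replace the initial condition for counter $1$ by $f_3(1)<\frac12$, that is, $\varphi_3(1)>0$. This is allowed in the open case. The initial value of $v_1$ is now an arbitrary number in $(0,1]$.

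Any solution gives an infinite run on the input $\lfloor-\log_2v_1\rfloor$. An infinite run on any input gives a Lipschitz solution. Apply Corollary 10. ∎

### The lower bound in Theorem 3(3)

Let $A\subseteq\mathbb N$ be $\Sigma^1_1$. By Kleene's normal form [11], there is a decidable predicate $P$ such that $e\in A$ exactly when some infinite sequence $n_1,n_2,\ldots$ satisfies $P(e,\langle n_1,\dots,n_t\rangle)$ for every $t$.

Let $M_e$ guess the $n_t$ one at a time, check $P$ after each guess, and halt at the first failure. Then $e\in A$ exactly when $M_e$ has an infinite run.

We must prevent a guess from setting $v_i=0$. Add unknowns $s,\tilde s,r$ to the basic system, with the conditions
$$s(1)=\tilde s(1)=1,\qquad s(x/2)=s(x)/4,\qquad\tilde s(x/2)=\tilde s(x)/4,$$
$$r\le\tilde s-s+\varphi_i\quad(3\le i\le k+2),\qquad r>0\text{ on }(0,1].$$
This is a functional system in the closed case, since the homogeneous conditions can be merged into (F1).

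In any solution, $s$ and $\tilde s$ agree at every point $2^{-t}$. So $\varphi_i(2^{-t})\ge r(2^{-t})>0$ for each counter coordinate. Hence (7) gives an infinite run of $M_e$.

Conversely, given an infinite run, obtain $b$ and the $f_i$ from Lemma 11. Let $s(x)=x^2$. Let $\tilde s$ interpolate $s$ linearly between consecutive points $2^{-t}$, with $\tilde s(0)=0$. The function
$$\theta=\min_{i\ge3}(\tilde s-s+\varphi_i)$$
is continuous, with values in $[0,1]$. It is positive on $(0,1]$, because $\varphi_i>0$ at the points $2^{-t}$ and $\tilde s>s$ between them. Put
$$r(x)=\int_0^x\Big(\min_{[y,1]}\theta\Big)\,dy.$$
The integrand is nondecreasing, at most $1$, and positive for $y>0$. So $r$ is convex, Lipschitz, positive on $(0,1]$, and at most $\theta$. We have a Lipschitz solution, and Corollary 10 applies. ∎

## 5. The upper bounds in Theorem 3

The arguments are uniform in $d$, and all three classes are closed under existential number quantifiers. So they also cover unrestricted dimension. By scaling, we may assume that realizations lie in $I=[-1,1]^d$.

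### Polytopes

For a given number of half-spaces, polytopal realizability is a first-order sentence over $\mathbb R$. It is decidable by Tarski's theorem. So polytopal realizability is in $\Sigma^0_1$.

### Closed sets

Enumerate the rational affine functions on $\mathbb R^d$ as $\ell_a$, $a\in\mathbb N$. Every compact convex subset of $I$ has the form $\{x\in I:\ell_a(x)\ge0\text{ for all }a\in A\}$ for some $A\subseteq\mathbb N$.

Quantify existentially over $A_1,\dots,A_n$ and over one witness point for each nonempty codeword. That a witness has the right codeword is an arithmetical condition on these data.

A nonempty word $\sigma$ is absent exactly when, for all choices of $a_j\in A_j$ ($j\notin\sigma$) and all rational $\varepsilon>0$, the system
$$x\in I,\qquad\ell_a(x)\ge0\quad(a\in A_i,\ i\in\sigma),\qquad\ell_{a_j}(x)\le-\varepsilon\quad(j\notin\sigma)$$
is infeasible. By compactness, this means that some finite subsystem is infeasible. So absence is arithmetical too, and closed realizability is in $\Sigma^1_1$.

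### Open sets

Let $\mathcal C\ni\emptyset$ be a code, and delete all indices that occur in no codeword. Let $\mathcal N$ be the simplicial complex of all subsets of codewords. Write $\mathcal N[\tau]$ for the subcomplex induced on $\tau$, and $\chi$ for the unreduced Euler characteristic. We use the nerve theorem: a finite union of open convex sets is homotopy equivalent to the nerve of the family.

Let $\mathcal X$ be the space of tuples consisting of nonempty compact convex sets $K_1,\dots,K_n\subseteq I$ and points $p_\sigma\in I$, one for each nonempty $\sigma\in\mathcal C$. With the Hausdorff metric on the sets, $\mathcal X$ is compact by Blaschke's selection theorem.

Put $U_i=\operatorname{int}K_i$ and $U_\sigma=\bigcap_{i\in\sigma}U_i$. Let
$$d_i(x)=\max_{|u|=1}\big(\langle u,x\rangle-h_{K_i}(u)\big)$$
be the signed distance to $K_i$, where $h_{K_i}$ is the support function. It is negative exactly on $U_i$, positive exactly outside $K_i$, and $1$-Lipschitz in each of $x$ and $K_i$.

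For rational $\varepsilon>0$, call a tuple *$\varepsilon$-defective* if one of the following holds.

**(D1)** For some nonempty $\sigma\in\mathcal C$, either $d_i(p_\sigma)>-\varepsilon$ for some $i\in\sigma$, or $d_j(p_\sigma)<0$ for some $j\notin\sigma$.

**(D2)** For some $\sigma\notin\mathcal N$, the set $U_\sigma$ contains a rational point.

**(D3)** There are $\sigma\notin\mathcal C$, a set $\tau\subseteq[n]\setminus\sigma$ with $\chi(\mathcal N[\tau])\ne1$, and an open ball $B$ with rational centre $x$ and rational radius $\delta$, such that:

- $d_i(x)<-\delta$ for all $i\in\sigma$;
- $d_j(x)>\delta$ for all $j\notin\sigma\cup\tau$;
- $B\cap U_\rho$ contains a rational point for every nonempty $\rho\in\mathcal N[\tau]$.

**Lemma 12.** The code $\mathcal C$ has an open realization in $\mathbb R^d$ if and only if, for some rational $\varepsilon>0$, some tuple is not $\varepsilon$-defective.

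*Proof.* Given a realization, take the closures of its sets and one witness for each nonempty codeword. Then (D2) fails, and (D1) fails for small $\varepsilon$.

Suppose (D3) holds. Since $B\subseteq U_\sigma$ and $\sigma$ is not a codeword, the sets $U_j\cap B$ with $j\in\tau$ cover $B$. Their nerve is $\mathcal N[\tau]$. The nerve theorem gives $\chi(\mathcal N[\tau])=1$, a contradiction.

Conversely, take a tuple that is not $\varepsilon$-defective. Since (D1) and (D2) fail, $\mathcal C\subseteq\operatorname{code}(U)$ and the nerve of $U$ is $\mathcal N$. Suppose some $\sigma\notin\mathcal C$ occurs as a codeword, and let $E$ be the set of points where it occurs.

Choose $x\in E$ for which $\tau=\{j\notin\sigma:x\in K_j\}$ is minimal under inclusion. Choose an open ball $B$ about $x$, of rational radius, whose closure lies in $U_\sigma$ and misses every $K_j$ with $j\notin\sigma\cup\tau$. Put $N=\bigcap_{j\in\tau}K_j$, with $N=\mathbb R^d$ if $\tau=\emptyset$. By minimality, $E\cap B\subseteq N$.

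Let $y\in N$ and $t>0$. The point $z=x-t(y-x)$ lies in no $U_j$ with $j\in\tau$, since $z\in U_j$ and $y\in K_j$ would give $x\in U_j$. So if $z\in B$, then $z\in E\cap B\subseteq N$.

Thus every segment in $N$ ending at $x$ extends beyond $x$ within $N$. So $x$ lies in the relative interior of $N$. Every point of $B\cap\operatorname{aff}N$ therefore has the form $x-t(y-x)$ as above. We conclude that $E\cap B=B\cap\operatorname{aff}N$, that is,
$$\bigcup_{j\in\tau}(U_j\cap B)=B\setminus\operatorname{aff}N.$$
This set is empty or homotopy equivalent to a sphere. Its Euler characteristic is $0$ or $2$.

For nonempty $\rho\in\mathcal N[\tau]$, the segment from $x$ to a point of $U_\rho$ lies in $U_\rho$, except for $x$ itself. So $U_\rho$ meets $B$. The nerve of the displayed cover is therefore $\mathcal N[\tau]$, and $\chi(\mathcal N[\tau])\ne1$. Moving the centre of $B$ slightly to a rational point gives (D3), a contradiction. Hence $\operatorname{code}(U)=\mathcal C$. ∎

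For fixed $\varepsilon$, enumerate the instances of (D1)–(D3), including their rational witnesses. The $l$-th instance has the form $\theta_l>0$, where $\theta_l$ is a minimum of finitely many terms $\pm d_i(\cdot)+c$ with $c$ rational.

The functions $\theta_l$ are uniformly Lipschitz on $\mathcal X$. They can be computed to any precision on tuples of rational polytopes and rational points. Such tuples provide computable finite nets in $\mathcal X$ of any prescribed fineness. Hence the numbers
$$m_k=\min_{\mathcal X}\ \max_{l\le k}\theta_l$$
can be computed to any precision, uniformly in $k$, $\varepsilon$, $d$ and $\mathcal C$.

By compactness, all tuples are $\varepsilon$-defective exactly when $m_k>0$ for some $k$. This is a $\Sigma^0_1$ condition. By Lemma 12, open realizability says that this condition fails for some rational $\varepsilon>0$. So open realizability is in $\Sigma^0_2$. This completes the proof of Theorem 3. ∎
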